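# Exact Corrections to the Limiting Law for Rod-like Polyelectrolytes in Excess Monovalent Salt

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-density equation of state of rigid polyelectrolytes in excess monovalent salt is derived from the partition function of the primitive model. The polyions translate and rotate freely, all hard cores and Coulomb correlations are kept, and the coupling is arbitrary. Matching upper and lower bounds on the free energy show that, for Manning parameter $\xi>1$, the osmotic coefficient is $[1+\pi^2/\ln^2(\kappa a_*)]/2\xi$. Through fourth order in $1/\ln\kappa$, ionic correlations enter only through the length $a_*$. The rounding of the condensation threshold and the average charge of a cluster are also obtained, and their leading terms are universal.

## 1. Introduction

DNA fragments and other stiff charged polymers exert a much smaller osmotic pressure than their counterions would if they were free. Manning accounted for this by postulating that counterions condense until the charge parameter $\xi$ is reduced to one [1]. His limiting law gives the osmotic coefficient $1-\xi/2$ for $\xi<1$ and $1/2\xi$ for $\xi>1$. Since the limit is approached only logarithmically, the corrections matter at every attainable concentration.

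Levin and Barbosa [2], and then Kuhn, Levin and Barbosa [3], studied these corrections with the Debye-Hückel-Bjerrum (DHBj) theory. They described the solution as a mixture of polyion-counterion clusters, calculated the pressure and the cluster charge, and found that the threshold at $\xi=1$ is smoothed at finite density. Their free energy is a sum of approximate contributions, and its error is not known.

The sharpest later results concern a single fixed cylinder in Poisson-Boltzmann (PB) theory [4–7]. Using the Painlevé connection formulas [4], Trizac and Téllez found that the salt exclusion coefficient is proportional to $1+\gamma^2$, with $\gamma\simeq\pi/|\ln\kappa a|$ for $\xi>1$, and gave the corresponding charge profile [6]. PB theory is justified at weak coupling [8]. The condensed layer, however, stays dense and correlated no matter how dilute the solution becomes. Approximate theories and simulations suggest that much of the PB picture survives [9,10], but we know of no derivation of the logarithmic corrections from the partition function.

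In this paper we give such a derivation for the many-polyion model of Ref. [3] in excess salt. The functional forms that emerge are those of Ref. [6]. What is new is the proof that they hold for the correlated solution at any coupling, with a renormalized radius and a bounded error.

Several tools are borrowed. Treating the long-ranged part of a potential in mean field goes back to Lebowitz and Penrose [11], and was applied to counterions by Santangelo [12]. The stability estimate is a form of Onsager's [13], and averaging over partitions of space is due to Conlon, Lieb and Yau and to Graf and Schenker [14]. We cut the condensed layer with random planes, which screen its fluctuations by exactly a Yukawa factor. This is what makes the two bounds meet.

## 2. The model

Energies are measured in units of $k_BT$ and lengths in Bjerrum lengths. A cubic box of volume $V$ holds $N_p=\rho_pV$ polyions. These are hard cylinders of diameter $a_p$ and length $L$, each with charge $-Z$ spread uniformly through it, so that $\xi=Z/L$. Counterions and coions are hard spheres of diameter $a_c$ with central charges $\pm1$, and $a=(a_p+a_c)/2$. The diameters are arbitrary, so weak coupling is not assumed.

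The small ions are exchanged with a reservoir of activity $z$, and the free energy $\Omega$ is given by

$$e^{-\Omega}=\frac1{N_p!}\sum_{N_+,N_-}\frac{z^{N_++N_-}}{N_+!\,N_-!}\int e^{-U}.\tag{1}$$

The integral covers all non-overlapping positions and orientations. Here $U$ is the Coulomb energy of the total charge density $\rho_q$, without the self-energies of the point charges. We write $\mathcal N=N_++N_-$ and

$$\kappa^2=8\pi z,\qquad \Lambda=\ln(1/\kappa),\qquad X=Z\rho_p/z,\qquad \mathcal L=N_pL .\tag{2}$$

Fix $m\ge1$, $0<\alpha<1$, and a compact interval of positive values of $\xi$. We let $\kappa\to0$ with

$$\Lambda^{-m}\le X\le1,\qquad \kappa L\ge\Lambda^{2m+13},\tag{3}$$

the volume being sufficiently large at each $\kappa$. Positive constants $C,c$ depend only on $a_p,a_c,m,\alpha$ and the interval. Every estimate below survives a change of $z$ or $V$ by a bounded factor.

The salt density and the osmotic coefficient $\phi$ are defined by

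$$\langle\mathcal N\rangle/V=2\rho_{salt}+Z\rho_p,\qquad p=2\rho_{salt}+\phi Z\rho_p .\tag{4}$$

The pressure $p$ may be any number between the mean values of $-\partial\Omega/\partial V$ over $[V/2,V]$ and over $[V,2V]$. This includes the derivative itself whenever $\Omega$ is convex in $V$, as mechanical stability requires of a macroscopic system.

To define a cluster, let $d(x)$ be the distance to the nearest polyion axis and let $r_c=\kappa^{-\alpha}$. Let $u=1$ for $d<r_c$, decreasing linearly in $d$ to zero at $2r_c$. The cluster charge relative to the bare charge is $\sigma_{eff}/\sigma_0=-\langle\int u\rho_q\rangle/ZN_p$.

Let $\gamma^2<\pi^2/\Lambda^2$ be the unique real solution of

$$\gamma\cot(\gamma\Lambda)=1-\xi ,\tag{5}$$

with $\gamma$ imaginary when $\gamma^2<0$. Our goal is to prove three statements.

**(A)** Uniformly in $\xi$, including across the threshold,

$$\phi=\frac{1+\gamma^2}{2\xi}+O\!\left(\Lambda^{-3+o(1)}+e^{-c/\sqrt X}\right).\tag{6}$$

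**(B)** For each fixed $\xi>1$ there is a length $a_*=a_*(\xi,a_p,a_c)$ such that

$$\phi=\frac1{2\xi}\left[1+\frac{\pi^2}{\ln^2(\kappa a_*)}\right]+O\!\left(\Lambda^{-5+o(1)}+e^{-c/\sqrt X}\right).\tag{7}$$

**(C)** Uniformly in $\xi$,

$$\frac{\sigma_{eff}}{\sigma_0}=\frac{1-\gamma\cot[(1-\alpha)\gamma\Lambda]}{\xi}+O\!\left(\Lambda^{-2+o(1)}+e^{-c/\sqrt X}\right).\tag{8}$$

The exponential terms are negligible once $X\le(\ln\Lambda)^{-3}$.

## 3. The polyion-counterion interaction

We first solve a reduced problem for one polyion. Sections 4 and 5 will show that it gives the free energy (1).

Take $B$ within a constant factor of $\Lambda^{2m+13}$, and $W=B^2$. Choose $W\ll R\ll H\ll M$, each a sufficiently large fixed power of the one before, with $M/H$ an integer. All these lengths are powers of $\Lambda$, and so lie far below $1/\kappa$. They are held fixed when $z$ is varied.

Split the Coulomb potential as $1/|x|=Y+w$, with $Y=e^{-|x|/B}/|x|$. Then $w(0)=1/B$ and $w=k*|x|^{-1}$, where $k=Y/4\pi B^2$ is a probability density. The Fourier transform of $w$ is $4\pi/[q^2(1+B^2q^2)]$. Hence, for any charge density $\rho$ and trial potential $\Psi$,

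$$\tfrac12\!\int\!\rho\,w*\rho=-\!\int\!\rho\Psi-\mathcal E[\Psi]+\mathcal E[\Psi+w*\rho],\qquad \mathcal E[\Psi]=\frac1{8\pi}\int\left(|\nabla\Psi|^2+B^2|\nabla^2\Psi|^2\right).\tag{9}$$

In the rest of this section $r$ is the distance from the axis of an infinite polyion, and integrals of radial functions are per unit length.

### 3.1 The diffuse layer

Let $\psi$ be the decaying radial solution of $\nabla^2\psi=\kappa^2\sinh\psi$ for $r>R$. Put $Q(r)=-r\psi'/2$, $Q=Q(R)$, $\psi_R=\psi(R)$ and $n_\pm=ze^{\pm\psi}$. With $e(r)=\psi'^2/8\pi+2z(\cosh\psi-1)$, the PB free energy of this region is

$$\mathcal D(Q)=Q\psi_R-\int_{r>R}e=\int_{r>R}\Big[\frac{\psi'^2}{8\pi}+\sum_\pm\Big(n_\pm\ln\frac{n_\pm}z-n_\pm+z\Big)\Big].\tag{10}$$

The solution maximizes the first expression at given $Q$. Thus $\mathcal D$ is convex and $\mathcal D'=\psi_R$.

For $0<Q\le\xi$, both $\psi$ and $Q(r)$ are positive and decreasing. Introduce

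$$t=\ln r,\qquad y=Q(r)-1,\qquad \nu=2\pi r^2n_+ .$$

Subscript 1 will refer to $r=R$. The net charge between $r$ and $2r$ is at most $\xi$, and $\psi$ falls there by at most $2\xi\ln2$. It follows that

$$\tfrac14\kappa^2r^2\le\nu\le C\quad(\kappa r\le1),\qquad \int_{t_1}^\Lambda\nu\,dt\le C .\tag{11}$$

For $\kappa r>1$, comparison with $K_0(\kappa r)$ bounds $\psi$ and $Q(r)$ by $Ce^{-\kappa r/2}$.

The quantity $4\pi zr^2(\cosh\psi-1)-y^2$ has $r$-derivative $-\kappa^2r(1-e^{-\psi})$ and tends to $-1$ at infinity. Define $g=\kappa^2\int_R^\infty(1-e^{-\psi})r\,dr-1$. With dots denoting $d/dt$, we then have

$$\dot\nu=-2y\nu,\qquad \nu=y^2+g+O(\kappa^2r^2),\qquad \dot y=-(y^2+g)+O(\kappa^2r^2).\tag{12}$$

In particular $|g|\le C$. Since $y$ stays bounded, the last equation also gives $g\le(\pi^2+o(1))/\Lambda^2$.

### 3.2 The condensed layer

Consider hard counterions in the tube $a\le r\le R$, periodic along the axis with period $H$. A state $P$ has densities $P_j$ for finding exactly $j$ ions, and negative entropy $S(P)=\sum_j\frac1{j!}\int P_j\ln P_j$. Let $n(r)$ be its density averaged over angle and axial position, and put $N=\int n$ and $Q=\xi-N$.

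Let $\varrho\ge0$ be the magnitude of the polyion charge density, and $\delta_R$ a uniform shell of unit line charge at $r=R$. The distribution $\sigma=\varrho-n-Q\delta_R$ is neutral. Put $\theta=w*\sigma$ and, with $Y$ periodized, define

$$\mathcal F(P)=\frac1H\Big[S(P)+\Big\langle\sum_{i<j}Y(x_i-x_j)\Big\rangle\Big]-\int n\,Y*\varrho+\tfrac12\int\varrho\,Y*\varrho+\mathcal E[\theta].\tag{13}$$

This functional is convex and **does not depend on $z$**. The reduced free energy is

$$\omega=\min_P\left[\mathcal F(P)-N\ln z+\mathcal D(\xi-N)\right].\tag{14}$$

The minimum exists because the number of ions is bounded, the sublevel sets of $S$ are weakly compact, and the other terms are continuous. From now on $P$ is the minimizer.

By convexity, $P$ also minimizes $\mathcal F-\mu N$, with $\mu=\ln z+\psi_R$. It is the Gibbs state of the repulsive Yukawa gas with activity

$$\zeta(r)=\exp\left[\mu+\theta(r)-\theta(R)+Y*\varrho\right].\tag{15}$$

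It is therefore invariant under rotations and axial translations, and $n\le\zeta$.

The contribution of the ions to $\theta$ is minus the convolution of two radially decreasing functions, so it can only lower $\theta(r)-\theta(R)$ for $r<R$. The contribution of the polyion to $\theta+Y*\varrho$ is $2\xi\ln(R/r)+\xi Y*\delta_R$, and $Y*\delta_R\le CB/R$. Therefore

$$n(r)\le 2ze^{\psi_R}(R/r)^{2\xi}.\tag{16}$$

If $Q\le0$, then $\psi_R\le0$ and $N\le zR^C$, which contradicts $N\ge\xi$. So $0<Q\le\xi$. Consequently $\theta$ is positive and decreasing, $\theta\le C\ln R$, and $\theta(R)\le CB/R$.

The function $\omega$ is Lipschitz in $\ln z$. Differentiating (14) gives, almost everywhere,

$$-z\frac{d\omega}{dz}=N+\int_{r>R}2z(\cosh\psi-1)=\xi-\frac{1+g}2 .\tag{17}$$

Let $I(P)\ge0$ be the relative entropy of $P$ with respect to the Poisson process of the same density, and let $n_2$ be the pair density. Extend $Q(r)$ to $r<R$ as the enclosed value of $\varrho-n$. Since $Y+w$ is the Coulomb potential,

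$$\mathcal F=\int_0^R Q(r)^2\frac{dr}r+\int n(\ln n-1)+\frac{I(P)}H+\frac1{2H}\iint Y\,(n_2-nn)+O(B/R).\tag{18}$$

We need only two crude estimates. For each $Q'\in[0,\xi]$ there is a state $P'$ of net charge $Q'$ such that

$$\mathcal F(P')\le Q'^2t_1+C,\qquad\text{while}\qquad \mathcal F(P)\ge(2Q-1)t_1-C\ln t_1 .\tag{19}$$

For the first, fill a periodic array of separated cells near the polyion independently, with at most one ion in each. The entropy is $O(1)$, the Yukawa terms sum to at most $Q'^2\ln B+C$, and $\mathcal E[\theta]=Q'^2\ln(R/B)+O(1)$.

For the second, let $Y_1$ be the Yukawa potential of range one. Its contribution to (13) is at least $-C$. The difference $Y-Y_1$ is bounded and positive definite, so Jensen's inequality bounds its contribution below by the mean-field value minus $C$. The energy in (13) is thus at least $\frac12\int\sigma\,(|x|^{-1}-Y_1)*\sigma-C$.

Apply (9) with range one and trial potential $-v$, where $v=\ln[(R^2+r^2)/(1+r^2)]$. This bounds the energy below by $(2\xi-1)t_1-\int nv-C$. Finally,

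$$\int n(\ln n-v)\ge N\ln\Big(N\Big/\int_{r<R}e^v\Big)\ge-2Nt_1-C\ln t_1 ,$$

which proves (19).

### 3.3 Matching the two layers

**The inner end.** Recall that $t_1=O(\ln\Lambda)$. We claim that

$$\text{(i)}\ \ y_1\ge\Lambda^{-o(1)}\ \text{ if }\ \xi-1\ge t_1^{-1/2};\qquad\text{(ii)}\ \ N\le\Lambda^{o(1)}\nu_1\ \text{ otherwise}.\tag{20}$$

Part (ii) follows by integrating (16).

For (i), compare $P$ with the state $P'$ of charge $Q'=1+t_1^{-1/2}$. Since $\mu=\ln(\nu_1/2\pi)-2t_1$, the bounds (19) give

$$(t_1^{-1/2}-y_1)\ln(2\pi/\nu_1)\le C\ln t_1 .$$

So either $y_1\ge\frac12t_1^{-1/2}$ or $\nu_1\ge\Lambda^{-o(1)}$. In the second case $y_1>0$, since otherwise $\nu$ would increase with $t$ and violate the integral bound (11). Then (12) gives $y_1^2\ge\Lambda^{-o(1)}$.

**The outer end.** Let $\delta=1/\ln\Lambda$, and define $t_2,t_3$ by $\kappa r=\Lambda^{-10}$ and $\kappa r=\Lambda^{-1/4}$. We have $y(t_3)\le0$. Otherwise $\nu\ge\frac14\Lambda^{-1/2}$ on all of $[t_1,t_3]$, contrary to (11).

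Suppose first that $g<-\delta^2$. By (12), $y\le-\delta/2$ on $[t_1,t_3]$. Then $\nu$ is smaller than any power of $1/\Lambda$ whenever $\Lambda-t\ge c\Lambda$. Case (ii) applies, and to this accuracy $y=\xi-1$ and $g=\gamma^2=-(1-\xi)^2$. Equations (22) below follow at once.

Suppose now that $g\ge-\delta^2$. The function $f=\nu^{-1/2}$ obeys $\dot f^2=y^2/\nu\le C+\delta^2f^2$, with $f(\Lambda)\le2$. Hence $\nu\ge c\delta^2$ on $[t_2,\Lambda]$. By (12), $y$ cannot vanish on $[t_2,t_3]$, and $y_2\equiv y(t_2)\le-c\delta$.

On $[t_1,t_2]$ the error in the equation for $\dot y$ is $O(\Lambda^{-20})$. Integrate it backward from $t_2$. By comparison and continuity, for each $t$ there is a $g'=g+O(\Lambda^{-20})$ such that

$$y(t)=-\sqrt{g'}\cot\left[\sqrt{g'}\,(t_2-t+s_2)\right],\qquad s_2=\int_{-\infty}^{y_2}\frac{dy}{y^2+g'}=O(\ln\Lambda).\tag{21}$$

**The value of $g$.** Let $G(y,s)<\pi^2/s^2$ solve $\sqrt G\cot(s\sqrt G)=-y$, so that $\gamma^2=G(\xi-1,\Lambda)$. We can write $G=s^{-2}F(ys)$ with $F$ analytic and increasing. It has the differentiable expansions $\pi^2-2\pi^2/x+\dots$ as $x\to+\infty$ and $-x^2+O(x^2e^{2x})$ as $x\to-\infty$. For bounded $y$ it follows that

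$$|\partial_sG|\le Cs^{-3},\qquad \partial_yG=\frac{-\partial_sG}{y^2+G}\le C .$$

Also $y^2+G=G/\sin^2(s\sqrt G)$ increases with $y$.

At $t=t_1$, equation (21) reads $g'=G(y_1,s)$ with $s=\Lambda+O(\ln\Lambda)$. We now replace $y_1$ by $\xi-1=y_1+N$.

- In case (i), $G>0$, so the change in $G$ is at most $Cs^{-3}/y_1$.
- In case (ii), the change is at most $CN\min\{1,s^{-3}/(y_1^2+g')\}$, and $y_1^2+g'=\nu_1+O(\Lambda^{-20})$.

Both are $O(\Lambda^{-3+o(1)})$ by (20). Substituting back into (21), we obtain for any fixed $0<\beta<1$ and $t=\beta\Lambda+O(1)$

$$g=\gamma^2+O(\Lambda^{-3+o(1)}),\qquad y(t)=-\gamma\cot[(1-\beta)\gamma\Lambda]+O(\Lambda^{-2+o(1)}).\tag{22}$$

In particular, $Q(r)\ge c$ for $R\le r\le\kappa^{-\beta}$.

**The renormalized length.** Fix $\xi>1$, so that case (i) holds and $g\simeq\pi^2/\Lambda^2$. Then (21) becomes

$$\pi/\sqrt g=t_2-t_1+1/y_1+1/|y_2|+O(\Lambda^{-2+o(1)}).$$

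Let $\Lambda$ range over a window $[\Lambda_0,4\Lambda_0]$, keeping $B,R,H$ and $\kappa e^{t_2}$ fixed. Denote by $\Delta$ the difference between two points of the window.

Since $P$ minimizes $\mathcal F-\mu N$ and $\mathcal F$ is independent of $z$, we have $\Delta\nu_1\,\Delta y_1\le0$. Decaying PB solutions, as functions of $\kappa r$, are ordered, so $\Delta\nu_2\,\Delta y_2\ge0$. Because $y_1>0>y_2$, the differences $\Delta\nu_j$ and $\Delta(y_j^2)$ have opposite signs at both ends.

Equation (12) then forces $|\Delta(y_j^2)|\le|\Delta g|+O(\Lambda^{-20})\le C\Lambda^{-2}$. Hence there is a number $\tau=O(\Lambda_0^{o(1)})$, constant on the window, such that

$$\pi/\sqrt g=\Lambda+\tau+O(\Lambda^{-2+o(1)}).\tag{23}$$

## 4. The lower bound on the free energy

Fix an arbitrary configuration of the polyions. In this section $\varrho$ is the magnitude of their total charge density, which is bounded because they do not overlap. We bound the partition function at activity $ze^{-1/B}$. By (17), this shift changes $-2zV+\mathcal L\omega$ by only $O((zV+\mathcal L)/B)=O(\mathcal L/BX)$.

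### 4.1 The trial potential

Cut each axis into blocks of length $M$. Call a block *good* if it is complete and farther than $10M$ from every other axis, and *bad* otherwise. Let $\mathcal L_g$ and $\mathcal L_b$ be the total good and bad lengths.

Set $\psi=\psi_R$ for $r<R$, and let $\Psi_0$ be $\psi(d(x))$ mollified over the distance $W$. Then $|\Psi_0-\psi(d)|\le CW/R$ and

$$\mathcal E[\Psi_0]\le(1+CB^2/W^2)\frac1{8\pi}\int\psi'(d)^2\le C\Lambda\mathcal L .$$

We take $\Psi=\Psi_0+\sum_{\rm good}\chi\theta$. The smooth cutoff $\chi$ is supported alongside its block, in $r<3R$. It equals one for $r<2R$, except within unit distance of the ends of the block.

The cutoffs cost $R^C$ per block, since $\theta$ decays as $K_0(r/B)$ beyond $R$. The gradients of $\Psi_0$ and $\theta$ overlap only in $r>R-W$, where $\theta$ has energy $O(W/R)$ per unit length. By the Schwarz inequality the cross term is $O(\mathcal L\sqrt{\Lambda W/R})$. Therefore

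$$\int\varrho\Psi-\mathcal E[\Psi]\ge\xi\psi_R\mathcal L-\frac1{8\pi}\int\psi'(d)^2+\mathcal L_g\Big(\int\varrho\theta-\mathcal E[\theta]\Big)-\frac{C\mathcal L}B ,\tag{24}$$

where the bracket is per unit length.

Now write $U=U_Y+\frac12\int\rho_q\,w*\rho_q-\mathcal N/2B$ and apply (9). Apart from (24) and the non-negative term $\mathcal E[\Psi+w*\rho_q]$, there remains a Yukawa gas with energy $U_Y$ in the potential $-\Psi$.

Lay down a randomly shifted grid of cubes of side $M$, and keep only the Yukawa interactions within each cube. Two points are separated with probability at most $C|x-x'|/M$. Because of the hard cores, the grid-averaged energy differs from $U_Y$ by at most $CB^3/M$ per unit of charge.

By Hölder's inequality, the logarithm of the partition function is at most its average over grids. Dropping the hard cores between different cubes makes the cubes independent. The factor $e^{-1/B}$ absorbs all the errors per ion, leaving activities no larger than

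$$\zeta_\pm=z\exp\left[\pm(\psi(d)+\chi\theta)-\theta(R)\right].$$

### 4.2 The counterion-coion interaction

In each cube the Yukawa energy is at least $-C$ per ion. Indeed, $Y-Y_1$ is positive definite and smaller than one at the origin. The hard cores bound the $Y_1$ potential felt by each ion, and the $Y_1$ energy of the polyions is positive. Let $A=\int(\zeta_++\zeta_-)$ over a cube. There are three kinds of cubes.

**Distant cubes,** with $d\ge M^2$ throughout. Here $A\le C/M$ by (11). The logarithm of the partition function is at most $A+CA^2$.

**Cubes meeting two or more polyions.** The logarithm is at most $CA$. These cubes miss the supports of the $\chi$. Each of their points is within $2M$ of its nearest axis point, which lies in a bad block. Their total contribution is thus at most $C(\mathcal L_b+N_pM)$.

**The remaining cubes.** These lie within $2M^2$ of an axis, and we show that their coions can be discarded.

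*Any coion can be removed, alone or together with one counterion, while raising the Yukawa energy by at most $C$.*

To prove this, let the coion be at $x$, and let $\Phi$ be the Yukawa potential of all the other charges in the cube. Removing the coion raises the energy by $\Phi(x)$, so assume $\Phi(x)>0$.

Outside the balls of radius $a_c/4$ about the counterions, $(\nabla^2-B^{-2})\Phi\ge0$. The maximum $\Phi_m$ over this region is therefore attained on the sphere about some counterion $x'$. The hard cores give $\Phi_m\le CB^2$.

Let $\Phi'$ be $\Phi$ with the contribution of $x'$ removed, and let $s$ be the distance from $x'$. In the ball $s<a_c/2$, the function

$$\Phi_m\frac{\sinh(s/B)}{s/B}-\Phi'$$

solves the homogeneous Yukawa equation. It is non-negative on the boundary, and hence inside. At the point where $\Phi=\Phi_m$ it is at most $C$. Harnack's inequality then gives $\Phi'(x')\ge\Phi_m-C$. Removing both ions changes the energy by $\Phi(x)-\Phi'(x')\le C$, as claimed.

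Let $\Xi_j$ be the partition function of the cube with $j$ coions. Since $\zeta_-\le z$ and $\zeta_+\le R^C$,

$$\Xi_j\le C\Big(\int\zeta_-\Big)\Big(1+\int\zeta_+\Big)\Xi_{j-1}\le zM^C\,\Xi_{j-1}.$$

Only $\Xi_0$ matters, because $zM^C$ is smaller than any power of $1/\Lambda$.

The counterions repel one another, so any of their interactions may be dropped. Divide each good block into segments of length $H$. Call a segment *intact* if it is not at an end of the block and its tube $r\le R$ lies in one cube. On average, all but a fraction $CH/M$ of the segments are intact.

In the tube of an intact segment the activity, including the attraction to the polyion, is at most the $\zeta$ of (15). Treat the ions within $a_c/2$ of its ends as ideal, and add periodic images for the others. This bounds its partition function by $e^{R^C}\Xi_H$, where $\Xi_H$ is the partition function of the Gibbs state $P$. The segment also carries the polyion self-energy $\frac H2\int\varrho\,Y*\varrho$, up to $R^C$. Using $2\mathcal E[\theta]=\int\theta\sigma$ and (15), we find

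$$-\frac{\ln\Xi_H}H+\frac12\int\varrho\,Y*\varrho+\int\varrho\theta-\mathcal E[\theta]=\mathcal F(P)-\mu N+\xi\theta(R).\tag{25}$$

By (19) with $Q'=\xi$, the right side is at most $C\ln\Lambda$.

All other counterions in these cubes are treated as ideal. Their contributions are as follows.

- The tubes of good but non-intact segments contribute $R^C$ per unit length.
- The rest of the region $d<R$ contributes at most $C(\mathcal L_b+N_pR)$.
- For $d>R$ the activity is at most $ze^{\psi(d)}$, apart from the Yukawa attraction to the polyion.
- That attraction is at most $2\xi\ln B+C$, since the cube meets at most one polyion. It adds at most $CB^{2\xi+2}/R^2$ per unit length.

Collecting these estimates with (24) and (25), the free energy of the small ions is at least

$$-2zV+\mathcal L\left(\xi\psi_R+\mathcal F-\mu N\right)-\int_{d>R}e(d)-C\mathcal L_b\ln\Lambda-\frac{C\mathcal L}{BX}.\tag{26}$$

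### 4.3 The polyion-polyion interaction

It remains to show that close approaches between polyions cannot lower the free energy. Let $\ell(s)$ be the total length of axis lying within $s$ of another axis. Then $\mathcal L_b\le\ell(10r_c)+N_pM$.

Extend $e(r)$ by the value $M^{-2}$ for $r<R$, and fix $\beta\in(\alpha,1)$. Since $e\ge Q(r)^2/2\pi r^2$ for $r>R$, equation (22) gives

$$e(r)\ge c\int_M^{\kappa^{-\beta}}\mathbf 1_{r<s}\,s^{-3}ds .$$

Let $d_i(x)$ be the distance to axis $i$, and $j_s(x)$ the number of axes within $s$ of $x$. Then

$$\sum_ie(d_i)-e(d)\ge c\int_M^{\kappa^{-\beta}}(j_s-1)_+\,s^{-3}ds .$$

At each axis point counted in $\ell(s/2)$, the transverse disc of radius $s/2$ has $j_s\ge2$. Hence $\int(j_s-1)_+\,d^3x\ge\frac\pi8s^2\ell(s/2)$. The ends of a polyion add at most $C/\kappa$ to $\int e(d_i)$. Consequently

$$\int_{d>R}e(d)\le\mathcal L\int_{r>R}e+\frac{CN_p}\kappa+\frac{C\mathcal LR^2}{M^2}-c\Lambda\,\ell(10r_c).\tag{27}$$

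The last term outweighs the loss of order $\ell(10r_c)\ln\Lambda$ in (26). Moreover,

$$\xi\psi_R+\mathcal F-\mu N-\int_{r>R}e=\omega .$$

The integration over polyion coordinates adds $N_p\ln(CV/N_p)$. By (3), both this and $N_p/\kappa$ are $O(\mathcal L/B)$. Keeping the two non-negative terms, we have proved

$$-\Omega+\ln\Big\langle\exp\big(\mathcal E[\Psi+w*\rho_q]+\ell(10r_c)\big)\Big\rangle\le2zV-\mathcal L\omega+\frac{C\mathcal L}{BX}.\tag{28}$$

## 5. The upper bound on the free energy

We apply the Gibbs variational inequality. Place the polyions on a lattice, parallel to one another, so that coaxial cylinders of radius $R_c=c/(\kappa\sqrt X)$ are disjoint. Each center may move within a unit ball, and each direction within an angle $1/L$. This confinement costs $O(\ln L)$ per polyion. For each such placement we construct a trial state of the small ions.

**The condensed ions.** Divide each polyion into segments of length $H$, leaving the remainder empty. For each segment independently, draw a Poisson process of planes with isotropic normals and offsets of intensity $2/B$.

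The planes cut the tube into cells. In each cell place an independent sample of $P$, restricted to the points farther than $a_c/2$ from all the planes and from the ends of the segment. No hard core is violated.

Away from the ends, a point is retained with probability $\eta=e^{-2a_c/B}$. Two points at distance $s$ are both retained and in the same cell exactly when no plane meets the convex hull of their hard spheres. This has probability $\eta e^{-s/B}$.

They are both retained with probability $\eta^2e^{J}$, where $J\le(C/B)\min(1,1/s)$ is the measure of the planes meeting both spheres. The new densities are therefore $n'=\eta n$ and

$$n_2'-n'n'=\eta\,e^{-s/B}(n_2-nn)+\eta^2(e^J-1)\,nn .\tag{29}$$

Multiplied by the Coulomb potential $1/s$, the first term gives the Yukawa fluctuation energy in (18). End effects are at most $R^C$ per segment. The factor $\eta$ costs at most $C\ln B/B$ per unit length, because that energy is bounded below by $-C\ln B$.

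The second term costs $O(1/B)$ per unit length. Indeed, the axial integral of $\min(1,1/s)/s$ has only a logarithmic singularity, and its average over any ring of radius at least $a$ is bounded.

Relative entropy with respect to a Poisson process is convex and is superadditive over disjoint regions. The new state thus has relative entropy at most $I(P)+CH/B$ with respect to the Poisson process of density $n$. The last term is the mean number of deleted ions. Using the Poisson process of density $n'$ as the reference can only lower this value.

**The diffuse ions.** Define target densities $n_\pm$ equal to

- zero where $d<R+W$;
- $ze^{\pm\psi}$ in $R+W<r<R_c$ alongside each polyion;
- $z$ elsewhere.

Average the condensed density along each segment. Then neutralize every cross-section by adding counterions uniformly in $R_c/2<r<R_c$. On complete segments the added line charge is at most $C/B+Ce^{-\kappa R_c/2}$. It is $O(1)$ on the remainders. Since the counterion density in this annulus is of order $z$, the entropy cost is at most a constant times the added charge.

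To realize these densities, tile the box with cubes of side about $B$. Independently, each cube receives one ion of sign $\pm$ with probability $A_\pm=\int n_\pm$, and is otherwise empty. The ion is placed uniformly among the points farther than $a_c/2$ from the faces.

We have $A_++A_-\le CB^3/R^2\le1/B$. By Jensen's inequality, the entropy and chemical potential terms of a cube are at most

$$\sum_\pm\int n_\pm[\ln(n_\pm/z)-1]+C(A_++A_-)/B .$$

The fluctuation energy of a cube is non-positive, because it never holds two ions.

**The mean charge.** By Thomson's principle, the Coulomb energy of the mean charge is at most the energy of any field with the correct divergence.

For the smooth, neutral target distribution, use the purely radial field inside each cylinder and zero outside. It has no flux through the end faces. On complete segments its enclosed charge lies between $0$ and $Q(r)+C/B$. Its energy per unit length is thus at most $\int_0^\infty Q(r)^2dr/r+C\Lambda/B$. Each remainder adds $O(\Lambda H)$.

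The actual mean charge differs from the target by a neutral defect in each small cube and in each segment. A neutral defect $h$ inside a cube is the divergence of a field confined to that cube with energy at most $C\|h\|_{6/5}^2$. This is the dual form of the Sobolev-Poincaré inequality, and the constant is independent of the side.

For the small cubes the total is at most $CB^2\int(n_+-n_-)^2\le C\mathcal LB^2/R^2$. For the segments we use cubes of side $2H$, which have bounded overlap, and obtain $\mathcal LR^C/H$. By the Schwarz inequality, the cross terms with the radial field are $O(\mathcal L/B)$.

Finally, replacing $n'$ by $n$ in the ideal entropy and chemical potential terms costs $O(\Lambda/B)$ per unit length. Comparing the sum of all the terms with (10), (14) and (18), we obtain

$$\Omega\le-2zV+\mathcal L\omega+C\epsilon\mathcal L,\qquad \epsilon=\frac\Lambda{BX}+e^{-c/\sqrt X}.\tag{30}$$

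## 6. The osmotic pressure and the cluster charge

Together, (28) and (30) give

$$\Omega=-2zV+\mathcal L\left[\omega(z)+O(\epsilon)\right].\tag{31}$$

Applying this at $V/2$, $V$ and $2V$ yields $p=2z+O(\epsilon Z\rho_p)$.

The function $-\Omega$ is convex in $\ln z$, with derivative $\langle\mathcal N\rangle$. That derivative lies between the forward and backward difference quotients with step $h\le1$. By (17) and (31), each quotient equals

$$2zV+\mathcal L\left[\xi-\tfrac12(1+\bar g)+O(h/X+\epsilon/h)\right],$$

where $\bar g$ is the mean of $g$ over the step. Choose $h=\min(1,\sqrt{\epsilon X})$. By (3) the error in the bracket is $O(\Lambda^{-6}+e^{-c/\sqrt X})$. Since $Z\rho_p=\xi\mathcal L/V$, definition (4) shows that, to this accuracy, $\phi$ lies between the two values of

$$(1+\bar g)/2\xi .\tag{32}$$

Equation (22) now proves **(A)**.

For $\xi>1$, equation (23) gives (7) on each window, with $\ln(1/a_*)$ replaced by the $\tau$ of that window. Take the windows $\Lambda_0=2^j$. In the overlap of two consecutive windows, both formulas describe the same physical solution, for instance one with $X=1/\Lambda$. Their values of $\tau$ therefore differ by $O(\Lambda_0^{-2+o(1)})$.

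These differences are summable. Hence $\tau$ converges at the same rate to a limit, which we call $\ln(1/a_*)$. The same comparison shows that the limit does not depend on $m$. This proves **(B)**.

For the cluster charge, combine (28), (30) and Jensen's inequality to get

$$\big\langle\mathcal E[\Psi+w*\rho_q]+\ell(10r_c)\big\rangle\le C\epsilon\mathcal L .\tag{33}$$

Since $|k*u-u|\le CB/r_c$, we may replace $u$ by $k*u$ with negligible error. Using $\int|\nabla u|^2\le C\mathcal L$ and (33), we find

$$\Big\langle\int(k*u)\rho_q\Big\rangle=\frac1{4\pi}\Big\langle\int\nabla u\cdot\nabla(w*\rho_q)\Big\rangle=-\frac1{4\pi}\Big\langle\int\nabla u\cdot\nabla\Psi\Big\rangle+O(\sqrt\epsilon\,\mathcal L).$$

On the support of $\nabla u$, both gradients are $O(1/r_c)$. The portions of axis within $10r_c$ of another axis or of an end therefore contribute $O(\ell(10r_c)+N_pr_c)$.

Along all other portions, $\nabla\Psi$ is the radial field $\psi'(r)$ up to $O(W/r_c^2)$. There $\frac1{4\pi}\int\nabla u\cdot\nabla\Psi$ per unit length equals the mean of $Q(r)$ over $[r_c,2r_c]$, up to $O(W/r_c)$. Equation (22) with $\beta=\alpha$ proves **(C)**.

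## 7. Conclusions

We have obtained the equation of state of the primitive model of rod-like polyelectrolytes in excess salt, with no closure or association hypothesis. Away from the threshold, (6) reduces to Manning's law as $\kappa\to0$. The threshold itself is rounded over $|\xi-1|\sim1/\Lambda$, in a way that is independent of the ionic diameters. At $\xi=1$ the leading correction to $\phi=\frac12$ is $\pi^2/8\Lambda^2$.

For $\xi>1$ the cluster charge is $\sigma_{eff}/\sigma_0\simeq[1+(\pi/\Lambda)\cot\pi\alpha]/\xi$. It has a correction of order $1/\Lambda$, like those emphasized in Refs. [2,3], but the sign of this correction depends on where the cluster boundary is drawn. The measurable quantity $\phi$ has no such term.

The exact correction to $\phi$ cannot be reproduced by adjusting the cluster distribution of the DHBj theory. Let $\vartheta$ be the uncondensed fraction of the charge of a cluster. Dropping terms that vanish with $\kappa a$, $X$ and $1/Z$, the free energy of Ref. [3] gives $\phi=\langle\vartheta-\xi\vartheta^2/2\rangle$. This is at most $1/2\xi$ for every distribution, whereas (7) exceeds $1/2\xi$.

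PB theory has the correct form (7), with $a_*=\frac a8\exp[\gamma_E-1/(\xi-1)]$, where $\gamma_E$ is Euler's constant [6]. Our result shows that correlations in the condensed layer, however strong, can change only this length through order $\Lambda^{-4}$. We have proved that $a_*$ exists but have not evaluated it.

The results are asymptotic, with constants that we have not computed, and are restricted to the regime (3). In particular, they do not cover solutions without excess salt, where the arrangement of the polyions enters the free energy at order one.
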